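# Cancellation of nonlocal weak vertices in leptonic and semileptonic decays of mesons in the Domain model of QCD vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** The contact diagrams, in which a $W$ boson is attached to a nonlocal meson-quark vertex, are evaluated analytically in the Domain model of QCD vacuum. In the complete meson basis, the semileptonic contact diagrams reduce to an overlap of two wave functions, for any mesons and any momentum transfer. They are cancelled exactly by a vertex that has so far been omitted from the action. In the finite basis of the existing calculation, their contribution to heavy-to-light form factors grows as $\exp(3\xi^2M^2/4\Lambda^2)$ with the mass of the decaying meson, and the coefficient is found explicitly. Finite bases are given in which the contact diagrams are absent, the Ward identity is exact and no such growth occurs. The leptonic contact diagram is found in closed form and is shown to cancel for self-consistent quark propagators.

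## I. Introduction

The elements of the Cabibbo-Kobayashi-Maskawa (CKM) matrix are extracted from leptonic and semileptonic decays with the help of hadronic matrix elements of the local weak current. A model with nonlocal meson-quark vertices has further contributions, because a gauge boson can be attached to the vertex itself [1]. Whether these contact terms correct the matrix element of the local current is therefore a question of practical interest.

The Domain model of QCD vacuum and hadronization [2–4] derives nonlocal vertices from one-gluon exchange in a background of Abelian (anti-)self-dual fields. Voronin [5] applied it to weak decays and evaluated the contact terms numerically. They raise $F_+^{D\to\pi}(0)$ from 0.648 to 0.745, and it was suggested that they may explain the tensions between determinations of CKM elements. For six decays, $D_s\to K,K^*$, $B\to\pi,\rho,\omega$ and $B_s\to K$, the calculation was unstable. The instability was attributed to cancellation of large numbers, and the contact terms were dropped as presumably small, with reference to a related model [6]. Analogous terms have recently been proposed for baryons [7].

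In this work the contact terms are evaluated exactly in the complete basis, and asymptotically in the truncated one, where the six unstable channels are covered. Both the suggestion about the CKM matrix and the assumption of smallness turn out not to hold.

Several ingredients are known. On-shell amplitudes do not depend on field redefinitions [8]. Bilocal hadronization without Wilson lines gives the impulse approximation [9, 10], which obeys a Ward identity for ladder amplitudes [10, 11]. Gauging a nonlocal interaction is ambiguous [12, 13]. The new results are the value of the contact diagrams, the vertex that cancels them, their heavy-quark asymptotics, and the finite bases that are free of them. No numerical integration is performed: all numbers are either quoted or obtained by substitution into closed formulas.

Section II describes the model. Sections III and IV deal with leptonic and semileptonic decays, and Section V contains the summary. The loop integrals are evaluated in the Appendix.

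## II. Description of the Domain Model

The model is used in the bilocal form from which its differential vertices are derived [4]. Space-time is Euclidean, the Dirac matrices are Hermitian, and $P_{R,L}=(1\pm\gamma_5)/2$. Each color sees a homogeneous (anti-)self-dual field $bf_{\mu\nu}$ with $f^Tf=1$. Here $b=\Lambda^2/3$ for two colors and $b=2\Lambda^2/3$ for the third. Angular brackets denote averaging over the direction and duality of $f$.

The quark propagator $S_i=(\gamma\cdot D+m_i)^{-1}$ is [4, 5]

$$
S_i(x,y)=U(x,y)H_i(x-y),\qquad U(x,y)=e^{-\frac{ib}{2}x_\mu f_{\mu\nu}y_\nu},
$$

$$
H_i(u)=\int_0^1\frac{ds}{b}\,g_s(u)\,\rho^{-m_i^2/2b}\Big[m_i\Sigma(s)+\frac{b}{2s}\big(\gamma\cdot u\pm is\gamma_5\gamma_\mu f_{\mu\nu}u_\nu\big)\Big],
\tag{1}
$$

$$
g_s(u)=\Big(\frac{b}{4\pi s}\Big)^2e^{-bu^2/4s},\qquad \rho=\frac{1+s}{1-s}.
$$

The matrix $\Sigma(s)$ has eigenvalues $1,1$ on one chirality and $\rho,1/\rho$ on the other. The projector on the eigenvalue $\rho$, which corresponds to the zero modes, is denoted by $P_0$. The gluon kernel has a similar representation,

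$$
G(z)=\frac{e^{-\Lambda^2z^2/4}}{4\pi^2z^2}=\int_0^{b/\Lambda^2}\frac{ds}{b}\,g_s(z).
\tag{2}
$$

The meson field $\Phi(x,y)$ is a flavor matrix with scalar, pseudoscalar, vector and axial components. It couples to quarks through $\hat\Phi(x,y)=G(x-y)U(x,y)\Phi(x,y)$. Let $w_\mu$ be the weak field, with the coupling constant and the CKM matrix included. The effective action is

$$
S_{\rm eff}=\tfrac12(\Phi,\Phi)-\big\langle{\rm Tr}\ln\big(S^{-1}+\mathcal W+\hat\Phi\big)\big\rangle,\qquad \mathcal W=-i\gamma\cdot w\,P_L,
\tag{3}
$$

$$
(A,B)=\lambda\int d^4x\,d^4y\,G(x-y)\,{\rm tr}\big[A(x,y)\,\kappa B(y,x)\big].
\tag{4}
$$

The constant $\lambda$ is inversely proportional to $\alpha_s$. The map $\kappa$ inverts the Fierz map $B\mapsto\gamma_\mu B\gamma_\mu$ on the four retained structures, so that

$$
\kappa(BP_L)=(\kappa B)P_R .
\tag{5}
$$

The four-quark interaction behind Eq. (3) is a product of local color currents, which are electroweak singlets. It is gauge invariant as it stands, and Eq. (3) needs no further weak vertices. Flavor-singlet loops correlated by the background, which are relevant for $\eta$ and $\eta'$, are not considered.

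Define $\Pi(A,B)=\langle{\rm Tr}\,\hat AS\hat BS\rangle$. An on-shell meson satisfies

$$
(\chi,\Phi)+\Pi(\chi,\Phi)=0
\tag{6}
$$

for every $\chi$ in the basis. The basis of Refs. [2–5] consists of Dirac matrices and polynomials $f^{nl}(z)$ in $z=x-y$, multiplied by local fields at the center of mass $X$ of the quarks. The model is defined with all $n$ and $l$. The calculation of Ref. [5] retains one Dirac structure and seven functions with $l=0$.

In the complete basis, Eq. (6) is the ladder Bethe-Salpeter equation and holds pointwise in $z$. As usual, it is assumed to have solutions that are square integrable with weight $G$; nothing below changes if $G$ is cut off at short distances. Such a solution is a convolution with two propagators of Gaussian fall-off. Test functions $\chi$ with additional powers and real exponentials of $z$ are therefore admissible.

The contact vertices arise when the quarks are connected to $X$ by weak Wilson lines. To first order, $\Phi\to\Phi+\delta\Phi$ with

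$$
\delta\Phi(x,y)=i\Big(\int_X^x w\cdot dl\Big)P_R\Phi+i\,\Phi P_L\Big(\int_y^X w\cdot dl\Big).
\tag{7}
$$

For straight lines this is the meson-quark-$W$ vertex of Ref. [5], where the substitution is made in the quark loops only. As a change of variables in Eq. (3), it also produces the vertex

$$
(\delta\Phi,\Phi)
\tag{8}
$$

from the first term. By Eq. (5), this vertex vanishes if all flavors share the same point $X$. The center of mass depends on the quark masses, however, so the vertex must be kept in flavor-changing transitions.

## III. Leptonic decays of mesons

Let the meson have momentum $p$, with $p^2=-M^2$, and couple to $\bar q_1(x)q_2(y)$. The amplitude of Ref. [5] is the sum of the impulse and contact terms,

$$
T=\langle{\rm Tr}\,\hat\Phi S_2\mathcal WS_1\rangle,\qquad C=-\langle{\rm Tr}\,\widehat{\delta\Phi}\,S\rangle .
$$

Here and below the four-volume is dropped, and $T_\mu$, $C_\mu$ denote the coefficients of the polarization of $w$.

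The contact term contains only the averaged propagator $\langle{\rm tr}_cH_i(-z)\rangle=m_ih_i^S-\gamma\cdot z\,h_i^V$, where

$$
h_i^S=\sum_{\rm colors}\int_0^1\frac{ds\,g_s(z)\,\rho^{-m_i^2/2b}}{b(1-s^2)},\qquad
h_i^V=\sum_{\rm colors}\int_0^1\frac{ds}{2s}\,g_s(z)\,\rho^{-m_i^2/2b}.
$$

For a pseudoscalar meson take $\Phi=i\gamma_5\varphi(z^2)e^{ip(x-\xi z)}$ with $\xi=m_2/(m_1+m_2)$. Let the Wilson lines meet at an arbitrary point $x-az$; Ref. [5] corresponds to $a=\xi$. The trace gives

$$
C_\mu=2\int d^4z\,G\varphi\,z_\mu\Big[m_2h_2^S\int_0^a-\;m_1h_1^S\int_a^1\Big]d\tau\,e^{i(\tau-\xi)pz}.
$$

With $r=|z|$ and $j(x)=2I_1(x)/x$, the angular average of $z_\mu e^{icpz}$ equals $ip_\mu(r/M)j'(cMr)$. The integral over $\tau$ is then elementary:

$$
\begin{aligned}
C_\mu=-\frac{2ip_\mu}{M^2}\int d^4z\,G\varphi\,\Big\{&m_2h_2^S\big[j(\xi Mr)-j((a-\xi)Mr)\big]\\
+\;&m_1h_1^S\big[j((1-\xi)Mr)-j((a-\xi)Mr)\big]\Big\}.
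\end{aligned}
\tag{9}
$$

For a vector meson with vertex $i\gamma\cdot e\,\varphi(z^2)$, the same steps give

$$
C_\mu=-4e_\mu\int d^4z\,G\varphi\,r^2\Big[h_2^V\int_0^a+\;h_1^V\int_a^1\Big]d\tau\,\frac{I_2((\tau-\xi)Mr)}{((\tau-\xi)Mr)^2}.
\tag{10}
$$

This integral is logarithmically divergent at $r\to0$, as observed in Ref. [5].

The meson spectrum does not depend on $a$, but Eq. (9) does. For equal quark masses it vanishes at $a=0$ and $a=1$. Thus the two values $f_\pi=140.4$ MeV and $131.2$ MeV of Ref. [5] follow from the same wave function, with the lines joined at the center and at a quark, respectively.

This dependence appears because the propagator (1) has a constant mass in place of the full self-energy. Suppose instead that $S$ contains a mean field $\Phi_0$ obeying the gap equation $(\chi,\Phi_0)=\langle{\rm Tr}\,\hat\chi S\rangle$, and use the complete basis. The Wilson lines then generate three terms:

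- the contact diagram, which equals $-(\delta\Phi,\Phi_0)$ by the gap equation;
- the loop $\Pi(\delta\Phi_0,\Phi)$, which equals $-(\delta\Phi_0,\Phi)$ by Eq. (6);
- the vertex (8), which gives $(\delta\Phi,\Phi_0)+(\delta\Phi_0,\Phi)$.

Their sum is zero for any paths and junction points. With constant masses, Eq. (10) is still needed to remove the divergence of $T$. In that approximation the contact terms substitute for the omitted self-energy, and they are not an additional coupling of the $W$ boson.

## IV. Semileptonic decays of mesons

Let the weak current turn quark 1 into quark 2, and let quark 3 be the spectator. If the other quark line can also undergo the transition, its contribution is treated in the same way. The initial and final mesons, with masses $M$ and $M'$, are

$$
\Phi_1(x,y)=\varphi_1(z)e^{ipX_1},\qquad \Phi_2(y,x)=\varphi_2(z)e^{-ip'X_2},
$$

$$
X_i=x-\xi_iz,\qquad \xi_i=\frac{m_3}{m_i+m_3},\qquad q=p-p'.
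$$

Here $x$ is the position of the active quark, and $\varphi_i$ are Dirac matrices describing states of any spin and excitation. Equation (7) becomes

$$
\delta\Phi_1=iP_R\Phi_1\int_{X_1}^xw\cdot dl,\qquad \delta\Phi_2=i\Phi_2P_L\int_x^{X_2}w\cdot dl .
\tag{11}
$$

The one-particle irreducible amplitude consists of the triangle, the two contact diagrams and the vertex (8):

$$
\begin{aligned}
T&=-\langle{\rm Tr}\,\hat\Phi_1S_3\hat\Phi_2S_2\mathcal WS_1\rangle,\\
C&=\Pi(\delta\Phi_1,\Phi_2)+\Pi(\Phi_1,\delta\Phi_2),\\
\tilde C&=(\delta\Phi_1,\Phi_2)+(\Phi_1,\delta\Phi_2).
\end{aligned}
\tag{12}
$$

The amplitude of Ref. [5] is $T+C$. Diagrams in which the $W$ boson first converts into a virtual meson are not considered there or here.

Consider first the complete basis. The function $\delta\Phi_1$ carries the flavors and the momentum of the final meson, and $\delta\Phi_2$ those of the initial one. Neither depends on the background field, so both are test functions for the averaged equation (6). Applying that equation to each term of $C$ gives

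$$
C+\tilde C=0 .
\tag{13}
$$

This holds for all quark masses, momentum transfers and paths. It does not require the gap equation and is valid for the propagator (1).

The contact diagrams themselves can now be evaluated. By Eq. (5), the two terms of $\tilde C$ have the same Dirac trace, and the line integrals in Eq. (11) join into one:

$$
C=-i\lambda\int d^4x\,d^4y\,G\;{\rm tr}[P_R\Phi_1\,\kappa\Phi_2]\int_{X_1}^{X_2}w\cdot dl .
\tag{14}
$$

Take straight lines and $w\propto e^{-iql}$, and put $\Delta=\xi_2-\xi_1$. At the point $l=x-(\xi_1+\eta\Delta)z$ the three plane waves combine into $e^{i\Delta(p'+\eta q)z}$. Therefore

$$
C_\mu=\Delta\int_0^1d\eta\;\frac{\partial\mathcal N}{\partial k_\mu}\bigg|_{k=\Delta(p'+\eta q)},\qquad
\mathcal N(k)=\lambda\int d^4z\,G\;{\rm tr}[P_R\varphi_1\,\kappa\varphi_2]\,e^{ikz}.
\tag{15}
$$

No quark propagator is left. The contact diagrams are a Wilson line between the two centers of mass, and they vanish if these centers coincide.

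Gauge invariance does not require these diagrams. For $w_\mu=\partial_\mu\theta$ one has

$$
\mathcal W=-i\big(S_2^{-1}\theta P_L-\theta P_RS_1^{-1}\big)+i\theta\,(m_2P_L-m_1P_R).
$$

Let $T_m$ be the triangle with the last term in place of $\mathcal W$. Then

$$
T=T_m+i\Pi\big(\Phi_1,\Phi_2P_L\theta(x)\big)-i\Pi\big(\theta(x)P_R\Phi_1,\Phi_2\big).
\tag{16}
$$

By Eqs. (6) and (5), both loops equal $-(\theta(x)P_R\Phi_1,\Phi_2)$, so they cancel. The triangle alone thus satisfies the Ward identity $T=T_m$. The sum $T+C$ departs from it by

$$
q_\mu C_\mu=\mathcal N(\Delta p)-\mathcal N(\Delta p').
\tag{17}
$$

Consider next the truncated basis of Ref. [5], where Eq. (13) is not available. The vertices are $i\gamma_5\varphi_i(z^2)$, or $i\gamma\cdot e\,\varphi_2(z^2)$ for a final vector meson. Now $\varphi_i$ are polynomials, which include the sums over radial numbers and the normalization constants.

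Let $m_1\to\infty$ with $M-m_1$ bounded, as is the case in the model [3], and keep the final meson fixed. Assume that $\varphi_1$ has fixed degree, that $\varphi_1(0)\neq0$, and that the coefficients of $\varphi_1/\varphi_1(0)$ stay bounded. The value $\varphi_1(0)$ is the coefficient of the $1/k^2$ tail of the vertex. It is shown in the Appendix that the contact contribution to the scalar form factor obeys

$$
|\delta F_0(q^2)|\simeq\frac{\Lambda^2\,\Gamma(\alpha)}{3\pi^2\xi_2^4M^6}\Big(\frac{8\Lambda^2}{3\xi_2^2M^2}\Big)^{\alpha}\big|\varphi_1(0)\,\varphi_2(z_*^2)\big|\;e^{E_*},
\tag{18}
$$

$$
E_*=\frac{3\xi_2^2M^2}{4\Lambda^2},\qquad z_*=\frac{3\xi_2M}{2\Lambda^2},\qquad \alpha=\frac{3m_3^2}{2\Lambda^2}.
$$

The ratio of the two sides tends to unity uniformly in the physical region of $q^2$. In particular, Eq. (18) applies to $F_+(0)=F_0(0)$. For a final vector meson, away from zero recoil, $|\delta A_0(q^2)|$ is given by the same expression multiplied by $M/2M'$. The triangle is at most $|\varphi_1(0)|e^{O(M)}$.

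Equation (18) describes the complete sums over radial numbers, for any number of retained states. The large terms in these sums do not cancel, and the contact term dominates the triangle in this limit.

The exponent $E_*$ is listed in Table I. It is at most 4.2 in every channel that was computed in Ref. [5], and at least 8.8 in the six that were unstable. For $B\to\pi$, the coefficient of $|\varphi_1(0)\varphi_2(z_*^2)|/\Lambda^4$ in Eq. (18) is about $5\times10^6$. This figure is the leading asymptotic term, and its corrections at the physical masses are not estimated.

| decay | $\xi_2$ | $E_*$ | $F_+(0)$ from $T$ [5] | $F_+(0)$ from $T+C$ [5] |
|---|---|---|---|---|
| $K\to\pi$ | 0.500 | 0.26 | 0.697 | 0.699 |
| $B\to D^{(*)}$ | 0.078 | 0.73 | 0.840 | 0.839 |
| $D\to K^{(*)}$ | 0.278 | 1.2 | 0.803 | 0.813 |
| $D\to\pi,\rho,\omega$ | 0.500 | 3.8 | 0.648 | 0.745 |
| $B_s\to D_s^{(*)}$ | 0.180 | 4.0 | 0.785 | 0.801 |
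| $D_s\to\phi$ | 0.500 | 4.2 | – | – |
| $D_s\to K^{(*)}$ | 0.722 | 8.8 | 0.611 | unstable |
| $B\to\pi,\rho,\omega$ | 0.500 | 30 | 0.348 | unstable |
| $B_s\to K$ | 0.722 | 65 | 0.270 | unstable |

*Table I. The exponent $E_*$ for the parameters of Ref. [5]: $\Lambda=416$ MeV and $m_{u/d},m_s,m_c,m_b=145,376,1715,5115$ MeV. The values of $F_+(0)$ refer to the pseudoscalar final state.*

These difficulties can be avoided with a finite basis. The reference point of a bilocal field may be placed on one of the quarks [9]. Place it on the active quark in both mesons, so that $\xi_1=\xi_2=0$. Retain all polynomials $f^{nl}(z)$ with $2n+l\le N$ and all four Dirac structures. This space is rotation invariant and becomes complete as $N\to\infty$. For every $N$ it has three properties.

1. The contact vertices (11) vanish identically.
2. The Ward identity $T=T_m$ is exact for both the vector and the axial current. Indeed, for $\theta=e^{-iqx}$ the test functions in Eq. (16) are $\varphi_2P_Le^{-ipx}$ and $P_R\varphi_1e^{ip'x}$. They belong to the retained space, so Eq. (6) applies without truncation error.
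3. At all physical $q^2$, the exponent in the proper-time integrand of the triangle does not exceed
$$
\big[(M-m_1)^2+(M'-m_2)^2\big]/b,
\tag{19}
$$
as shown in the Appendix. This bound stays finite as $m_1\to\infty$.

The price is that a light meson requires components with $l>0$, and that the truncated meson mass depends on which quark is active.

## V. Summary and outlook

In the Domain model with its complete basis, the semileptonic contact diagrams are given by Eq. (15) and are cancelled exactly by the vertex (8). The leptonic contact diagram is given by Eqs. (9) and (10), and it cancels when the quark propagator solves the gap equation. The nonlocal vertices therefore add nothing to the matrix elements of the local current, and they cannot account for the tensions in the CKM matrix.

Of the two sets of form factors in Ref. [5], it is the impulse approximation that approximates the amplitude of the model. For example, the prediction for $F_+^{D\to\pi}(0)$ is 0.648 rather than 0.745, while the measured value is $0.6372\pm0.0091$ [14]. It retains the truncation error of the wave functions. For the six heavy-to-light decays, dropping the contact diagrams is justified by Eq. (13), although Eq. (18) shows that they are not small.

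The discrepancy in the $P\to V\ell\bar\nu_\ell$ branching ratios found in Ref. [5] is not resolved here. A numerical calculation in the bases of Section IV, with intermediate meson poles included, would be the next step.

## Appendix: Quark loops in the background field

By Eqs. (1) and (2), a loop is a closed polygon of $n$ Gaussian links, which are propagators or meson vertices. Link $j$ has displacement $\ell_j$ and parameter $s_j$. Put $\sigma=if$, so that $\sigma^2=1$ and $\sigma^T=-\sigma$. The phases $U$ combine into the flux through the polygon, and the external momenta act as sources $J_j$. The basic integral is

$$
\int\prod_j\big[d^4\ell_j\,g_{s_j}(\ell_j)\big]\,\delta\Big(\sum_j\ell_j\Big)\exp\Big[\frac b2\sum_{j<k}\ell_j\sigma\ell_k+\sum_jJ_j\ell_j\Big]=\Big(\frac{b}{4\pi Z}\Big)^2e^{E},
\tag{A1}
$$

$$
Z=\frac12\Big[\prod_j(1+s_j)-\prod_j(1-s_j)\Big],\qquad E=\frac12\sum_jJ_j\bar\ell_j,
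$$

$$
\bar\ell_j=\frac{2s_j}{bZ}\sum_{k\ne j}s_kP_{jk}\,(J_j-J_k).
\tag{A2}
$$

Here $P_{jk}$ is a product over the remaining links. It contains $1+\sigma s$ for each link passed in going forward from $j$ to $k$, and $1-\sigma s$ for each of the others. This is a discrete form of the worldline Green function in a constant field [15].

To obtain the prefactor, put $s=\tanh bt$. Then $Ug_s/\cosh^2bt$ is the heat kernel of $-D^2$, with diagonal value $(b/4\pi\sinh bt)^2$. The kernels compose by adding $t$, and $Z=\sinh(b\sum t_j)/\prod\cosh bt_j$.

To obtain Eq. (A2), let $\pi_1$ be the Lagrange multiplier for $\sum\ell_j=0$, and put $\pi_j=\pi_1+b\sigma\sum_{k<j}\bar\ell_k$. The stationarity conditions read

$$
\bar\ell_j=\frac{2s_j}{b}\,\frac{J_j-\pi_j}{1+\sigma s_j},\qquad \pi_{j+1}=\frac{(1-\sigma s_j)\pi_j+2\sigma s_jJ_j}{1+\sigma s_j}.
$$

Periodicity gives $Z\pi_1=\sum_ks_k\prod_{j<k}(1+\sigma s_j)\prod_{j>k}(1-\sigma s_j)J_k$. Since equal sources give $\bar\ell_j=0$, Eq. (A2) follows.

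Polynomial factors are evaluated from $\bar\ell_j$ and the contractions $\partial\bar\ell_j/\partial J_k$. Because $Z\ge\sum s_j$, each $\bar\ell_j/s_j$ is $O(M)$. All contractions are bounded, except that between two propagator numerators, which is $O(1/Z)$. The prefactor is therefore at most a power of $M$ times $Z^{-3}$, which is integrable for $n=4,5$. Of the weight $\rho^{-m^2/2b}=e^{-m^2{\rm artanh}(s)/b}$, only $e^{-m^2s/b}$ is counted in the exponent. The rest ensures convergence at $s\to1$.

**Upper bounds.** Put $J=-ip$ and $J'=-ip'$, and let link 1 be the propagator of quark 1. In the rest frame of the initial meson, $J\cdot J'=ME'$, while $J\sigma J'$ is real and $|J\sigma J'|\le M|\mathbf p'|\le ME'$. Each $P_{1k}$ has the form $A+B\sigma$ with $A\ge|B|$. Hence the cross term

$$
-\frac{2s_1s_k}{bZ}\,JP_{1k}J_k
$$

in $E$ is nonpositive whenever $J_k$ is a nonnegative multiple of $J'$. The coefficient of $J_j^2$ in $E$ is

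$$
\frac{s_j\,Z|_{s_j=0}}{bZ}\le\frac{s_j}{b(1+s_j)}.
$$

For $\xi_1=\xi_2=0$, the triangle has only the sources $J$ and $J'$ on the two active propagators. The inequality $M^2s/(1+s)-m^2s\le(M-m)^2$, applied to each of them, gives the bound (19).

In the center-of-mass basis, the two vertices add the sources $\xi_2J'$ and $\xi_1J$. The first has a nonpositive cross term with $J$. The second changes $E$ by $O(M)$, because $\xi_1M=O(1)$. Thus the triangle is at most $e^{O(M)}$.

**Contact diagrams.** Substituting $w_\mu=\partial_\mu\theta$ with $\theta=e^{-iqx}$ into Eqs. (11) and (12) gives

$$
q\cdot C=-\Pi\big([\theta(x)-\theta(X_1)]P_R\Phi_1,\Phi_2\big)-\Pi\big(\Phi_1,\Phi_2P_L[\theta(X_2)-\theta(x)]\big).
$$

Number the links as active quark, final vertex, spectator, initial vertex, and write $\xi=\xi_2$. Three of the four loops have the sources

$$
(J',\xi J',0,\xi_1J),\qquad (J',\xi J',0,\xi_1J'),\qquad (J,\xi J',0,\xi_1J).
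$$

They are at most $e^{O(M)}$ by the preceding estimates. The fourth loop,

$$
\mathcal I=\Pi\big(\Phi_1,\Phi_2P_L\theta(X_2)\big),
$$

has the sources $c_jJ$ with $c=(1,\xi,0,\xi_1)$ and does not depend on $q^2$. Since $J\sigma J=0$, its exponent is

$$
E=\frac{M^2}{bZ}\sum_{j<k}s_js_k\,(1\pm s_ls_m)\,(c_j-c_k)^2 .
\tag{A3}
$$

Here $l,m$ are the other two links. The upper sign applies when $j,k$ are adjacent, and the lower sign when they are opposite.

First set $\xi_1=0$, and put $u=(s_3+s_4)/(1+s_3s_4)$. Then

$$
\begin{aligned}
\frac{bE}{M^2}-s_1&=\frac{\xi^2s_2u+s_1[u+(1-\xi)^2s_2]}{s_2+u+s_1(1+s_2u)}-s_1\\
&\le\frac{\xi^2s_2u-\xi(2-\xi)s_1s_2}{s_2+u}.
\end{aligned}
\tag{A4}
$$

The maximum lies at $s_1=0$, $s_2=b/\Lambda^2$, $s_3=1$, where $E=\xi^2M^2/(\Lambda^2+b)$. The two colors with $b=\Lambda^2/3$ therefore dominate and give $E_*$.

For these colors put $d=s_1+(\frac13-s_2)+(1-s_3)$. The function $s_2u/(s_2+u)$ is concave and increasing, and $1-u\ge(1-s_3)/2$. So the right side of Eq. (A4) lies below its maximum by at least a constant times $d$.

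Restoring $\xi_1$ adds to $E$ the term

$$
\frac{M^2}{b}\,\xi_1\Big(\xi_1-\frac\xi2\Big)\frac{s_4}{1+s_4}+O(Md),
$$

and $(M^2-m_1^2)s_1$ is also $O(Md)$. Hence for large $M$, on the whole integration domain,

$$
\mathcal E\equiv E-\frac{m_1^2s_1}{b}\le E_*-c\,(M^2d+Ms_4),\qquad c>0 .
\tag{A5}
$$

This bound justifies dominated convergence after rescaling to $d\sim M^{-2}$ and $s_4\sim M^{-1}$. In that region $Z\to4/3$, and Eq. (A3) gives

$$
\mathcal E=E_*-\frac{M^2}{b}\Big[\frac\xi2s_1+\frac{9\xi^2}{16}\Big(\frac13-s_2\Big)+\frac{\xi^2}{16}(1-s_3)+\frac{\xi\xi_1}{2}s_4\Big]+o(1).
\tag{A6}
$$

By Eq. (A2), $\bar\ell_2\simeq\xi J/2b$. The vector $\bar\ell_4$ is, up to $O(1/M)$, a bounded multiple of the null vector $(1-\sigma)J$. The vertex polynomials thus reduce to $\varphi_1(0)\varphi_2(z_*^2)$.

The Dirac trace is dominated by the spectator term $m_3\rho(s_3)P_0$, since $\rho(s_3)\sim M^2$. For a final pseudoscalar meson, averaging over duality and summing over the two colors gives $-m_1m_3\rho(s_3)$, which is of order $M^3$. All other terms are $O(M^2)$. The four parameter integrals factorize:

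$$
\begin{aligned}
\mathcal I\simeq{}&-\frac{m_1m_3}{b^4}\,\frac{9b^2}{256\pi^2}\cdot\frac{2b}{\xi M^2}\cdot\frac{16b}{9\xi^2M^2}\cdot\frac{2b}{\xi\xi_1M^2}\\
&\times2\Gamma(\alpha)\Big(\frac{8b}{\xi^2M^2}\Big)^{\alpha}\varphi_1(0)\varphi_2(z_*^2)\,e^{E_*}.
\end{aligned}
\tag{A7}
$$

Using $m_1m_3/\xi_1\simeq M^2$ and $|q\cdot C|=\frac12(M^2-M'^2)|\delta F_0|$, one arrives at Eq. (18).

For a final vector meson, $P_0$ multiplies the odd part of the heavy propagator,

$$
\frac{b\,\gamma\cdot\bar\ell_1}{2s_1}\simeq\gamma\cdot\Big[J-\frac\xi4(1-\sigma)J\Big].
$$

The covariant derivative of the zero-mode kernel $Ue^{-b(x-y)^2/4}P_0$ produces the factor $(1-\sigma)(x-y)$. The Dirac equation for this kernel therefore implies $\gamma\cdot[(1-\sigma)J]\,P_0=0$, and only $\gamma\cdot J$ contributes. After averaging over $f$, the factor $m_1$ in Eq. (A7) is replaced by $e\cdot J$, up to a phase. Since $|q\cdot C|=M'|e\cdot p|\,|\delta A_0|$, the result for $A_0$ stated after Eq. (18) follows.
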